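\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\da}{{\downarrow}}
\newcommand{\cd}{c_{\diamond}}

\title{The Krohn--Rhodes complexity of concurrent behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many extra layers of groups a Krohn--Rhodes decomposition needs
when it must be distributed over a network of processes. Over an arbitrary
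distributed alphabet, we show that a trace language whose syntactic monoid has
complexity $k$ is accepted by a local cascade product of localized automata with
at most $k+d-1$ group layers, where $d$ is the treedepth of the communication
graph. Zielonka's theorem thus preserves complexity up to an additive term which
depends only on the architecture. The bound is attained for every $k\ge1$ on
every acyclic communication graph. Finally, the actual cost of distribution
cannot be computed. Even when an optimal sequential decomposition is part of the
input, it is undecidable whether this cost is $0$ or $d-1$. This happens already
with two processes and five letters.
\end{abstract}

\maketitle

\section{Introduction}

The Krohn--Rhodes theorem \cite{KR65} breaks a finite automaton into a cascade of
aperiodic automata and permutation automata. The least possible number of
permutation layers is the \emph{complexity} of the automaton \cite{KR68}, and a
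large part of finite semigroup theory grew out of the effort to understand this
number. This paper investigates it for concurrent behaviours.

Our behaviours are Mazurkiewicz traces, generated by finitely many processes
which synchronize on shared letters. By Zielonka's theorem \cite{Zie87}, each
recognizable set of traces has a distributed implementation, called an
asynchronous automaton. Adsul, Gastin, Sarkar and Weil \cite{AGSW22a} developed a
wreath product for these devices. They proved that, when the communication graph
is acyclic, one can use a local cascade product of reset automata and groups,
each of which lives on a single process. For general architectures, such a
product was obtained in \cite{AGSW22b} with the help of the gossip automaton of
Mukund and Sohoni \cite{MS97}. Adsul, Gastin, Kulkarni and Weil \cite{AGKW24} then
eliminated the gossip automaton, using groups which need not divide the
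syntactic monoid.

These theorems provide decompositions but do not count their layers. A trace
language $L$ now has two complexities. One is the classical complexity
$\kappa(L)$ of its syntactic monoid. The other is the least number $c(L)$ of group
layers in a distributed decomposition. The difference $c(L)-\kappa(L)$ is the
algebraic cost of distributing $L$. We prove three facts about it. Below, $d$ is
the treedepth of the communication graph.

The first is a decomposition theorem, valid over every distributed alphabet
(Theorem~\ref{thm:upper}):
\[
\kappa(L)\le c(L)\le \kappa(L)+d-1 .
\]
With $n$ processes, the cost is therefore at most $n-1$, and at most
$\lfloor\log_2 n\rfloor$ if the architecture is acyclic, however complex $L$ may
be. The proof is self-contained. In particular it does not use Zielonka's
theorem, which it implies.

The second is that the bound is exact on every acyclic communication graph, for
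every value $\kappa(L)\ge1$ (Theorem~\ref{thm:lower}). The lower bound does not
depend on the details of the distributed model. It applies to every cascade in
which independent letters commute, hence also to morphisms from the trace monoid
into ordinary wreath products, the setting of \cite{GMPW98}.

The third, also part of Theorem~\ref{thm:lower}, is that on these graphs no
algorithm distinguishes the languages of cost $0$ from those of cost $d-1$, as
soon as $d\ge2$. This is independent of the classical problem of computing
$\kappa$, for which Margolis, Rhodes and Schilling have announced an algorithm
\cite{MRS24}. Indeed all our instances have the same sequential complexity, and
each comes with an optimal sequential decomposition. What cannot be decided is
whether that number of layers suffices once the system is distributed.

\subsection*{Overview}
Inductive constructions for traces evaluate small factors of the input, and pass
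the results to a process which multiplies them. If each process waits for
complete results, every step of the induction costs $\kappa(L)$ group layers. We
use a pipeline instead. Layer $j$ of a product depends only on the first $j$
layers of its factors, so the receiving process can run just one layer behind its
suppliers. Moreover, overwriting a partial product causes no delay at all. Only
accumulation does, and this is why treedepth is the relevant parameter. The
bookkeeping needs gossip, which we compute with a single group layer, by a method
adapted from \cite{AGKW24}. This layer fits in the first step of the pipeline.

For the lower bound, we hide the generators of a finitely presented group in the
parities of long repetitions, which an aperiodic layer cannot see. A sequential
group layer can follow these generators as soon as it satisfies finitely many
local constraints. In a distributed group layer, the generators produced by
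independent processes must also commute. As in Mihailova's construction
\cite{Mih58}, commutation turns a subgroup into a normal subgroup, so the layer
has to contain a finite quotient of the whole group. By a theorem of Slobodskoi
\cite{Slo81}, the existence of a suitable quotient is undecidable. When there is
none, the layer fails, and its failure is a new hidden parity with which the
argument can be repeated. Defeating aperiodic and group layers in turn is in the
spirit of the lower bounds of Rhodes and Tilson \cite{RT72}.

\subsection*{Organization}
Section~\ref{sec:prelim} defines the complexity measures.
Section~\ref{sec:gossip} deals with gossip, and Section~\ref{sec:upper} contains
the decomposition theorem. Optimality and undecidability are established in
Section~\ref{sec:lower}. Section~\ref{sec:concl} describes what our results leave
undetermined.

\section{Preliminaries}\label{sec:prelim}

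\subsection{Traces and architectures}

A \emph{distributed alphabet} consists of a finite alphabet $\Sigma$, a set $\PP$
of $n$ processes, and a non-empty set $\loc(a)\subseteq\PP$ for each letter $a$.
Letters with disjoint locations are \emph{independent}. A \emph{trace} is a class
of words modulo the commutation of independent letters, and these words are its
\emph{linearizations}. We view a trace as a labelled poset of events. An event is
\emph{on} $p$, or is a \emph{$p$-event}, if $p$ belongs to the location of its
label. The $p$-events form a chain, and these chains generate the order.

Prefixes of a trace are identified with downward-closed sets of events, and
suffixes with upward-closed sets. We write $\da e$ for the set of events $f\le e$.
For a trace $D$ and $P\subseteq\PP$, the \emph{view} $\partial_PD$ is the least
prefix of $D$ containing all its events on processes of $P$. We write $p$ for
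$\{p\}$ when convenient.

The \emph{communication graph} has vertex set $\PP$, and joins two distinct
processes if they share a letter. Subsets of $\PP$ are regarded as induced
subgraphs. \emph{Treedepth} is defined by $\td(\emptyset)=0$, by
$\td(C)=1+\min_{p\in C}\td(C\setminus p)$ if $C$ is connected, and otherwise as
the maximum over the components of $C$. It is monotone under inclusion. A forest
on $n$ vertices has treedepth at most $\lfloor\log_2n\rfloor+1$, with equality for
a path, see \cite{NO12}.

\subsection{Towers}

Automata are finite, deterministic and complete, have an initial state, and act
on the right. An automaton \emph{accepts} a trace language $L$ if the state reached
on a word determines whether its trace lies in $L$. It is \emph{aperiodic} if, for
every word $z$ and all large $m$, the words $z^m$ and $z^{m+1}$ induce the same
transformation. It is a \emph{permutation automaton} if every letter permutes the
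states.

If $A$ has alphabet $\Sigma$ and state set $S$, and $B$ has alphabet
$\Sigma\times S$, their \emph{cascade product} $A\circ B$ is given by
$(s,q)\cdot a=(s\cdot a,\,q\cdot(a,s))$. Aperiodic automata are closed under this
operation, and so are permutation automata. A \emph{tower of height $k$} is a
cascade product
\[
T=A_0\circ G_1\circ A_1\circ\dots\circ G_k\circ A_k
\]
over $\Sigma$, where the $A_j$ are aperiodic and the $G_j$ are permutation
automata. Factors with one state are allowed. An automaton over $\Sigma$ is
\emph{diamond} if independent letters induce commuting transformations. If
$A\circ B$ is diamond, then so is $A$.

\subsection{Local towers}

We describe local cascade products of localized automata \cite{AGSW22a} as lists
of \emph{registers}. Each register sits on one process, and has a finite set of
values and an initial value. A letter $a$ does not affect the registers outside
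$\loc(a)$. To each register on a process of $\loc(a)$, it applies a transformation
which depends only on $a$ and on the current values of the \emph{earlier}
registers on processes of $\loc(a)$. The new values of these earlier registers are
functions of the same data, so they may be used too. Such a list is an
asynchronous automaton. In particular it is diamond, and the registers on $p$ have
the same values after $t$ as after $\partial_pt$.

A register is \emph{aperiodic} if its transformations generate an aperiodic
monoid, and is a \emph{permutation register} if they are permutations. Adjoining
constant maps preserves aperiodicity. A \emph{latch} is a register which is only
ever kept or overwritten, and it is aperiodic. A \emph{local tower of height $k$} is
a list of registers divided into consecutive, possibly empty, layers
$\cA_0,\cG_1,\cA_1,\dots,\cG_k,\cA_k$, with aperiodic registers in the $\cA_j$ and
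permutation registers in the $\cG_j$.

\begin{defi}
For a recognizable trace language $L$, we let $\kappa(L)$, $\cd(L)$ and $c(L)$ be
the least height of, respectively, a tower, a diamond tower and a local tower
accepting $L$.
\end{defi}

Clearly $\kappa(L)\le\cd(L)\le c(L)$. The number $\kappa(L)$ is the Krohn--Rhodes
complexity of the syntactic monoid of $L$ \cite{Eil76}. The Krohn--Rhodes theorem
replaces an aperiodic register by two-state resets, and a permutation register by
simple groups, on the same process. So $c(L)$ is the least number of maximal runs
of group factors in a product of the automata $U_2[p]$ and $G[p]$ of
\cite{AGSW22a}, arbitrary simple groups being allowed. Using non-localized
asynchronous automata as layers gives a measure between $\cd$ and $c$, and our
theorems apply to it as well.

We build local towers by repeatedly appending registers to their layers. A
function $\varphi$ on traces is \emph{known to $P$ at stage $j$} if $\varphi(t)$ is
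determined by the values, after $t$, of the registers which sit on processes of
$P$ and belong to the layers up to $\cA_j$. When reading $a$, a register appended
to $\cA_j$ or to a later layer may use anything already known to $\loc(a)$ at stage
$j$.

\section{Gossip with one layer of groups}\label{sec:gossip}

Processes which meet need to find out who has the more recent information. We
follow the plan of \cite{AGKW24}. Past events are addressed by paths, comparisons
are reduced to equality tests, and equality is tested with counters. We give a
full proof, since we need the counters to fit in one layer.

A \emph{route} of length $m\ge0$ from $p_0$ to $p_m$ is a sequence
$\pi=p_0\cdots p_m$ of processes with $p_{i-1}\ne p_i$. In a trace $D$, let $e_0$ be
the last $p_0$-event, and let $e_i$ be the last event $\le e_{i-1}$ which is on both
$p_{i-1}$ and $p_i$. We put $\pi(D)=e_m$, or $\pi(D)=\bot$ if one of these events
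does not exist. By convention $\bot$ is below every event and
$\da\bot=\emptyset$. Then $\pi(D)$ depends only on $\partial_{p_0}D$, and is
monotone for the prefix order. If $\sigma$ starts where $\pi$ ends, the
concatenated route satisfies $(\pi\sigma)(D)=\sigma(\da\pi(D))$.

\begin{lem}\label{lem:routes}
Let $D$ be a trace.
\begin{enumerate}
\item The last $r$-event of $\partial_pD$, if it exists, is $\pi(D)$ for a route
$\pi$ from $p$ to $r$ of length less than $n$.
\item If $F$ is a prefix of $D$ and $\pi(D)\in F$, then $\pi(D)=\pi'(F)$ for a
suffix $\pi'$ of $\pi$.
\item If $\pi$ ends at $r$, $g$ is an $r$-event of $D$ and $\bot\ne\pi(D)\le g$,
then $\pi(D)=\sigma(\da g)$ for a route $\sigma$ from $r$ to $r$ of length less
than $|\pi|+n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g$ be this event and $e$ the last $p$-event. As $g\le e$, there are
processes $p=p_0,\dots,p_m=r$ and events $e\ge h_1\ge\dots\ge h_m\ge g$, with $h_i$
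on $p_{i-1}$ and $p_i$. Cutting out repetitions, we may assume that the $p_i$ are
distinct. For $\pi=p_0\cdots p_m$ we get $e_i\ge h_i$ by induction. So $\pi(D)$ is
an $r$-event between $g$ and $e$, and it equals $g$.

(2) Let $i$ be least with $e_i\in F$. If $i=0$, take $\pi'=\pi$. Otherwise
$e_{i-1}$ is a $p_{i-1}$-event outside $F$, so it is above all $p_{i-1}$-events of
$F$. Hence $e_i$ is the last event of $F$ on both $p_{i-1}$ and $p_i$, and we take
$\pi'=p_{i-1}\cdots p_m$.

(3) Apply (2) with $F=\da g=\partial_rF$, and let $q$ be the first process of
$\pi'$. By (1), the last $q$-event of $F$ is $\tau(F)$ for a route $\tau$ from $r$
to $q$ of length less than $n$. Take $\sigma=\tau\pi'$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $\varphi$ be known to $r$ at stage $j$, and let $\pi$ be a route from $p$ to
$r$. By appending latches to $\cA_j$, we can make $t\mapsto\varphi(\da\pi(t))$
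known to $p$ at stage $j$.
\end{lem}

\begin{proof}
If $\pi$ has length $0$, this function is $\varphi$. Otherwise let $\pi_1$ be $\pi$
without its first process, and let $q$ be the first process of $\pi_1$. Treat
$\pi_1$ by induction. Then append a latch on $p$, with initial value
$\varphi(\emptyset)$, which is set to $\varphi(\da\pi_1(ta))$ whenever a letter $a$
shared by $p$ and $q$ is read after $t$.
\end{proof}

\begin{prop}\label{prop:gossip}
There is a local tower of height $1$ with the following property. Let $\pi,\pi'$
be routes of length at most $2n$, starting at $p,p'$ and ending at the same
process. Then the truth values of $\pi(t)=\bot$ and of $\pi(t)\le\pi'(t)$ are known
to $\{p,p'\}$ at stage $1$.
\end{prop}

\begin{proof}
Say that a route $\pi$ starting at $p$ \emph{moves} at a $p$-event $e$ if
$\pi(\da e)\ne\pi(\da e\setminus\{e\})$. We first detect moves in $\cA_0$, for all
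routes of length at most $6n$. A route of length $0$ moves at every event of its
process. For a longer route $\pi$, let $\pi_1$ and $q$ be as in the previous proof.
A one-bit latch on $q$ records whether $\pi_1$ has moved since the last event shared
by $p$ and $q$, or since the beginning if there is none. By monotonicity, $\pi$
moves at $e$ if and only if $e$ is on $q$ and either this bit was set before $e$ or
$\pi_1$ moves at $e$. We list these latches by increasing length of the route. Each
update then uses only the letter and earlier latches on participating processes.

For each route $\sigma$ from $r$ to $r$ of length at most $6n$, a register on $r$ in
$\cG_1$ counts the moves of $\sigma$ modulo $8n$. The \emph{stamp} of an $r$-event
consists of its label and of the values of all the counters of $r$ just after it.
We give $\bot$ a special stamp. With one more latch for the label, $r$ knows the
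stamp of its last event at stage $1$.

We claim that, if $\sigma$ is such a route, $e$ is an $r$-event and
$\bot\neq g=\sigma(\da e)<e$, then $g$ and $e$ have different stamps. An $r$-event
$f$ satisfies $\sigma(\da f)=f$ exactly when it is on all the processes of
$\sigma$. So if $\sigma(\da g)=g$, the labels of $g$ and $e$ differ. Otherwise
$\sigma(\da g)\ne\sigma(\da e)$, and $\sigma$ moves at least once in the interval
$(g,e]$ of $r$-events. For each $r$-event $f$ in $[g,e]$ we have
$\sigma(\da f)\le g$. By Lemma~\ref{lem:routes}(2), $\sigma(\da f)$ is $\bot$ or is
$\sigma'(\da g)$ for one of the $|\sigma|+1$ suffixes $\sigma'$ of $\sigma$. By
monotonicity there are at most $|\sigma|+1<8n$ moves in $(g,e]$. So the counters of
$\sigma$ differ, which proves the claim.

Now use Lemma~\ref{lem:transport} to carry stamps along all routes of length at most
$5n$. Let $\pi,\pi'$ be two of them, ending at $r$. If $\bot\ne\pi(t)<\pi'(t)$, then
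these events have different stamps, by Lemma~\ref{lem:routes}(3) and the claim. So
the stamps tell whether $\pi(t)=\bot$ and whether $\pi(t)=\pi'(t)$. Finally, suppose
that $\pi,\pi'$ have length at most $2n$ and $\pi(t)\ne\bot$. By
Lemma~\ref{lem:routes}(3) again, $\pi(t)\le\pi'(t)$ if and only if
$\pi(t)=(\pi'\sigma)(t)$ for a route $\sigma$ from $r$ to $r$ of length at most $3n$.
\end{proof}

\section{A decomposition theorem for arbitrary architectures}\label{sec:upper}

This section is devoted to the following statement.

\begin{thm}\label{thm:upper}
Let $L$ be a recognizable trace language over a distributed alphabet whose
communication graph has treedepth $d$. From a tower of height $k$ accepting $L$, one
can construct a local tower of height $k+d-1$ accepting $L$. In particular,
\[
\kappa(L)\le\cd(L)\le c(L)\le\kappa(L)+d-1.
\]
\end{thm}

Fix a tower $T=A_0\circ G_1\circ\dots\circ A_k$ accepting $L$, with transition
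morphism $\mu\colon\Sigma^*\to M$. Since $T$ need not be diamond, two linearizations
of a trace may have different images. It will suffice to compute one of these
images. For $x\in M$, let $x^{(j)}$ be the transformation induced by $x$ on
$A_0\circ\dots\circ A_j$. A function $x$ from traces to $M$ is \emph{known to $P$
with delay $\delta$} if, for $0\le j\le k$, the function $x^{(j)}$ is known to $P$ at
stage $j+\delta$. This property is preserved by products, since $x\mapsto x^{(j)}$
is a morphism.

The first lemma is the pipeline. It says that accumulating a product adds one to
the delay, whereas overwriting adds nothing.

\begin{lem}\label{lem:pipeline}
Let $\ell$ be a process and $\delta\ge0$. Let $x$ be a function from traces to $M$,
with $x(\emptyset)=1$ and $x(ta)=x(t)$ when $\ell\notin\loc(a)$. Suppose that, for each
letter $a$ with $\ell\in\loc(a)$, the element $x(ta)$ is given by one of the rules
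\[
x(ta)=x(t)\,y_a(t)\qquad\text{or}\qquad x(ta)=z_a(t),
\]
where
\begin{itemize}
\item the choice of the rule, as a function of $t$, is known to $\loc(a)$ at stage
$\delta$;
\item $y_a$ is constant, or $\delta\ge1$ and $y_a$ is known to $\loc(a)$ with delay
$\delta-1$;
\item $z_a$ is known to $\loc(a)$ with delay $\delta$.
\end{itemize}
By appending registers to the layers up to $\cA_{k+\delta}$, we can make $x$ known to
$\ell$ with delay $\delta$.
\end{lem}

\begin{proof}
For each state $s$ of $T$, process $\ell$ maintains the state
$s\cdot x(t)=(\alpha_0,g_1,\alpha_1,\dots,g_k,\alpha_k)$, in such a way that the
components up to $\alpha_j$ are known at stage $j+\delta$. As $s$ varies, these
components determine $x^{(j)}$. We treat the components from left to right.

The component $\alpha_j$ is a register appended to $\cA_{j+\delta}$. Under the first
rule, it undergoes an element of the transition monoid of $A_j$, determined by
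$y_a(t)^{(j)}$ and by the components to its left. Under the second rule, it is
overwritten by a value determined by $z_a(t)^{(j)}$. All these data are available, and
the register is aperiodic.

For $j\ge1$, we store $g_j$ in the form $g_j=o\cdot u$. Here $u$ is a register in
$\cG_{j+\delta}$ holding an element of the transition group of $G_j$, initially $1$,
and $o$ is a latch in $\cA_{j+\delta}$ holding a state of $G_j$. Under the first rule,
$g_j$ must undergo a permutation $\theta$ determined by $y_a(t)^{(j)}$ and by the
components up to $\alpha_{j-1}$. These data and the choice of the rule are known at
stage $j+\delta-1$. So we may replace $u$ by $u\theta$, and we keep $o$. Under the
second rule, the new value $g'$ of $g_j$ is determined by $z_a(t)^{(j)}$, which is known
at stage $j+\delta$. We keep $u$ and overwrite $o$ by $g'\cdot u^{-1}$. In both cases
$u$ undergoes a permutation.
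\end{proof}

We apply this to certain suffixes of views, which are familiar from proofs of
Zielonka's theorem \cite{Zie87,CMZ93}. For a trace $D$ and $C\subseteq\PP$, let
\[
\suf_C(D)=D\setminus\partial_{\PP\setminus C}D .
\]
This is the largest suffix of $D$ whose events have their locations inside $C$. A
location is a clique of the communication graph. Hence $\suf_C(D)$ is the product, in
any order, of the traces $\suf_{C_i}(D)$ over the components $C_i$ of $C$.

\begin{lem}\label{lem:suffix}
Let $\ell\in C$ and $X=\PP\setminus C$. Let $C'$ be the set of those $r\in C$ such that
every $r$-event of $\partial_XD$ lies in $\partial_\ell D$. Then
\begin{equation}\label{eq:suffix}
\suf_C(D)=\suf_{C'}(\partial_\ell D)\cdot\suf_{C\setminus\ell}(D).
\end{equation}
If $D=\partial_Pt$, then $C'$ is known to $P$ at stage $1$ of the tower of
Proposition~\ref{prop:gossip}.
\end{lem}

\begin{proof}
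Put $F=\partial_\ell D$ and $K=\partial_XD$. Then $D\setminus K$ is the product of its
prefix $F\setminus K$ and of $D\setminus(F\cup K)=\suf_{C\setminus\ell}(D)$. So we must
check that $F\cap K=\partial_{X'}F$, where $X'=\PP\setminus C'$ consists of $X$ and of the
processes which occur in $K\setminus F$.

Let $f\in F\cap K$. There is a chain from $f$ up to an event on a process of $X$, in
which consecutive events share a process. The last element of this chain within $F$ is
on a process of $X'$, so $f\in\partial_{X'}F$. Conversely, let $f\in F$ be on a process of
$X'$. Either $f$ is on a process of $X$, or it shares a process with an event of
$K\setminus F$ and is therefore below that event. In both cases $f\in K$.

To find $C'$, it suffices to compare the last $r$-events of the views $\partial_qD$, for
$q,r\in\PP$. By Lemma~\ref{lem:routes}(1) and monotonicity, the last $r$-event of
$\partial_q\partial_Pt$ is the maximum of the $(\pi\sigma)(t)$, where $\pi$ leads from a
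process of $P$ to $q$, $\sigma$ leads from $q$ to $r$, and both have length less than $n$.
So Proposition~\ref{prop:gossip} applies.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:upper})]
We start with the tower of Proposition~\ref{prop:gossip} if $d\ge2$, and with the empty
list if $d=1$. By induction on $|C|$, we append registers so as to obtain the following,
for all non-empty $C,P\subseteq\PP$.
\begin{quote}
There is a function $\val_{C,P}$, known to $P$ with delay $\td(C)-1$, such that
$\val_{C,P}(t)$ is the image under $\mu$ of some linearization of $\suf_C(\partial_Pt)$.
\end{quote}
We also put $\val_{\emptyset,P}=1$. If $C$ is not connected, we multiply the functions
obtained for its components.

Let $C=\{\ell\}$. If $\ell\notin P$, the suffix is empty. Otherwise it consists of the
events of $\ell$ after the last one shared with another process. We apply
Lemma~\ref{lem:pipeline} with $\delta=0$, multiplying by $\mu(a)$ if $\loc(a)=\{\ell\}$ and
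overwriting by $1$ on the other letters of $\ell$.

Now let $C$ be connected with $\delta=\td(C)-1\ge1$, and choose $\ell\in C$ with
$\td(C\setminus\ell)=\delta$. We first construct $x=\val_{C,\ell}$. Let $a$ be a letter with
$\ell\in\loc(a)$ and put $D=\partial_{\loc(a)}t$. Then $\partial_\ell(ta)=Da$, and the new
event is the greatest one of this trace. If $\loc(a)\not\subseteq C$, then $\suf_C(Da)$ is
empty and we put $x(ta)=1$. Otherwise $\suf_C(Da)=\suf_C(D)\,a$. Let $C'$ be given by
Lemma~\ref{lem:suffix}, and put
\[
y_a(t)=\val_{C\setminus\ell,\,\loc(a)}(t)\,\mu(a),\qquad
x(ta)=\begin{cases}
x(t)\,y_a(t)&\text{if }C'=C,\\
\val_{C',\ell}(t)\,y_a(t)&\text{if }C'\subsetneq C.
\end{cases}
\]
Since $\partial_\ell D=\partial_\ell t$, equation \eqref{eq:suffix} shows, by induction on the
number of $\ell$-events, that $x$ has the required meaning. The set $C'$ is known to
$\loc(a)$ at stage $1\le\delta$, and $y_a$ is known with delay $\delta-1$. When
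$C'\subsetneq C$, the function $\val_{C',\ell}$ has already been constructed, and its delay
is at most $\delta$ because $\td(C')\le\td(C)$. By Lemma~\ref{lem:pipeline}, we can make $x$
known to $\ell$ with delay $\delta$.

For any other set $P$, let $D=\partial_Pt$ and let $f$ be the last $\ell$-event of $D$, or
$\bot$ if there is none. With $C'$ as in Lemma~\ref{lem:suffix}, put
\[
\val_{C,P}(t)=\val_{C',\ell}(\da f)\cdot\val_{C\setminus\ell,\,P}(t).
\]
This is correct by \eqref{eq:suffix}. At stage $1$, the set $P$ knows $C'$, and it knows a
route $\pi$ of length less than $n$ from one of its processes to $\ell$ with $\pi(t)=f$. All
the functions $\val_{C'',\ell}$ with $C''\subseteq C$ are known to $\ell$ with delay $\delta$.
Lemma~\ref{lem:transport}, applied at each stage, carries them along all such routes with
no further delay. So $\val_{C,P}$ is known to $P$ with delay $\delta$, which completes the
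induction.

No layer beyond $\cA_{k+d-1}$ has been used. The global state determines
$\val_{\PP,\PP}(t)$, which is the image of a linearization of $t$. Hence it determines
whether $t\in L$.
\end{proof}

\begin{rem}
The permutation registers in this construction use only the transition groups of the
$G_j$ and one cyclic group.
\end{rem}

\section{Optimality and undecidability on acyclic architectures}\label{sec:lower}

We now show that both ends of the interval in Theorem~\ref{thm:upper} are reached, and
that they cannot be told apart.

\begin{thm}\label{thm:lower}
Let $\Gamma$ be a forest of treedepth $d\ge2$ and let $k\ge1$. There are a distributed
alphabet with communication graph $\Gamma$, and a computable sequence of towers of height
$k$ with sets of final states, accepting trace languages $L_0,L_1,\dots$ such that:
\begin{enumerate}
\item $\kappa(L_i)=k$ for every $i$;
\item for every $i$, either $\cd(L_i)=c(L_i)=k$ or $\cd(L_i)=c(L_i)=k+d-1$;
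\item no algorithm decides, given $i$, which case holds. In particular, both occur.
\end{enumerate}
If $\Gamma$ is a single edge and $k=1$, the alphabet has five letters.
\end{thm}

\subsection{Presentations by involutions}

Write $[r]=\{1,\dots,r\}$. Given group elements $x_1,\dots,x_r$ and $I\subseteq[r]$, let $x_I$
be the product of the $x_i$ with $i\in I$, in increasing order. In this section a
\emph{presentation} is a pair $(r,\cR)$, where $r\ge2$ and $\cR$ is a family of subsets of
$[r]$ with $\{1\}\notin\cR$. It defines the group
\[
Q=\langle\,x_1,\dots,x_r\mid x_i^2=1\ (i\in[r]),\ x_R=1\ (R\in\cR)\,\rangle .
\]
We call it \emph{positive} if $x_1$ \emph{survives}, that is, has a non-trivial image in some
finite quotient of $Q$. We use the following theorem of Slobodskoi \cite{Slo81}, in the form
given in \cite[Theorem~2.1]{BW15}: there is a finitely presented group for which no
algorithm decides whether a given word survives.

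\begin{lem}\label{lem:positive}
It is undecidable whether a presentation is positive.
\end{lem}

\begin{proof}
Start with Slobodskoi's group and a word $w$. Replace each generator, in the relators and in
$w$, by a product of two new generators of square $1$. Every permutation of a finite set is
a product of two permutations of square $1$, so this does not change whether $w$ survives.

Next add generators $z$ and $x_1$ with $z^2=x_1^2=1$ and $x_1=zw^{-1}zw$. If $w$ does not
survive, neither does $x_1$. If $w$ is non-trivial in a finite quotient $F$, extend the
quotient map to $(\mathbb Z/2)^F\rtimes F$ by sending $z$ to a basis vector. Then $z$ and
$w^{-1}zw$ are distinct commuting involutions, so the relations hold and $x_1$ survives.

Finally, for each relator $y_1\cdots y_m$ other than the squares, add generators
$y'_1,\dots,y'_m$ of square $1$, numbered in this order after all previous ones. Replace the
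relator by $y_1y'_1,\dots,y_my'_m$ and $y'_1\cdots y'_m$. The group is unchanged, and the
relators have the required form.
\end{proof}

A \emph{type} is a pair $(I,J)$ of subsets of $[r]$. The types $(\emptyset,\emptyset)$,
$(\{i\},\{i\})$ for $i\in[r]$, and $(R,\emptyset)$ for $R\in\cR$ are \emph{plain}. The type
$(\{1\},\emptyset)$ is the \emph{switch}. The next notion isolates the bounded part of a finite
quotient which a sequential automaton needs.

\begin{defi}
A \emph{local model} of $(r,\cR)$ consists of a finite set $Y$, an element $o\in Y$,
permutations $\lambda_i,\rho_i$ of $Y$ for $i\in[r]$, and maps $f_0,f_1$ from types to $Y$,
such that:
\begin{enumerate}
\item[(a)] for $\epsilon\in\{0,1\}$, we have
$f_\epsilon(I,J)\cdot\lambda_i=f_\epsilon(I\mathbin\triangle\{i\},J)$ if $I\subseteq[i]$, and
$f_\epsilon(I,J)\cdot\rho_j=f_\epsilon(I,J\mathbin\triangle\{j\})$ if $J\subseteq[j]$;
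\item[(b)] $f_0$ maps all plain types to $o$, $f_0(\{1\},\emptyset)=f_1(\emptyset,\emptyset)\ne o$,
and $f_1(\{1\},\emptyset)=o$.
\end{enumerate}
A presentation is \emph{admissible} if it has a local model.
\end{defi}

\begin{lem}\label{lem:admissible}
Admissibility is decidable, and a local model can be computed when there is one. Positivity
is undecidable among admissible presentations.
\end{lem}

\begin{proof}
A local model can be cut down to the union of the images of $f_0$ and $f_1$, since a partial
injection of a finite set extends to a permutation. So it suffices to try the sets $Y$ with
at most $2\cdot4^r$ elements.

A positive presentation is admissible. Indeed, take for $Y$ a finite quotient in which
$x_1\ne1$, and put
\begin{equation}\label{eq:model}
o=1,\qquad y\cdot\lambda_i=x_iy,\qquad y\cdot\rho_j=yx_j,\qquad
f_\epsilon(I,J)=x_I^{-1}x_1^{\epsilon}x_J .
\end{equation}
Condition (a) holds because $x_{I\triangle\{i\}}=x_Ix_i$ when $I\subseteq[i]$, and (b) is
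immediate. An algorithm for positivity on admissible presentations would therefore contradict
Lemma~\ref{lem:positive}.
\end{proof}

\subsection{The languages}

A \emph{scheme} in $\Gamma$ is a finite ordered rooted tree, in which each node $v$ is a leaf, is
unary or is binary, and has a \emph{place} $p(v)$ among the vertices of $\Gamma$. We require that
an inner node has the same place as one of its children, and that siblings have adjacent
places. A binary node is \emph{split} if its two subtrees use disjoint sets of places. A leaf has
\emph{rank} $0$. If $u$ is the first child of $v$, then $v$ has the same rank as $u$, except that
the rank goes up by one if $v$ is unary, or if $v$ is split and its children have equal ranks.

\begin{lem}\label{lem:scheme}
Let $\Gamma'$ be a tree with $\td(\Gamma')>N$, and let $q$ be one of its vertices. There is a
scheme in $\Gamma'$, without unary nodes, whose root has rank $N$ and place $q$.
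\end{lem}

\begin{proof}
For $N=0$ take a leaf. Let $N\ge1$. Root $\Gamma'$ anywhere, and let $s$ be a lowest vertex whose
subtree has treedepth at least $N$. The rest of $\Gamma'$ also has treedepth at least $N$, since
otherwise deleting $s$ would give $\td(\Gamma')\le N$. So the edge above $s$ separates two trees
of treedepth at least $N$. By induction they carry schemes of rank $N-1$, rooted at the two ends
of this edge. Join them by a split node, which has rank $N$.

To move the root to a neighbouring vertex $q'$, add a new root placed at $q'$, whose first child
is the old root and whose second child is a leaf placed at $q'$. The rank is unchanged, and we
repeat this until we reach $q$.
\end{proof}

Apply this lemma with $N=d-1$ in a component of $\Gamma$, and add a path of $k-1$ unary nodes
above the root. We fix the resulting scheme. Its root has rank $k+d-2$.

The alphabet has a letter $a_v$ for each node $v$, located at the places of $v$ and of its
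children. It has a letter $b_u$, located at $p(u)$, for each node $u$ other than the root. We add
a letter for each vertex or edge of $\Gamma$ not used so far, and our languages ignore these extra
letters. The communication graph is then $\Gamma$. For a single edge and $k=1$, the scheme is a
root with two leaves, which gives five letters.

Given a presentation $(r,\cR)$ and a trace $t$, we define from the leaves upwards which
$a_v$-events of $t$ \emph{tick}. If $v$ is a leaf, they all do. Let $u$ be a child of $v$. The events
labelled $a_u$, $b_u$ or $a_v$ are all on $p(u)$, so they are totally ordered. The \emph{index} of an
$a_u$-event is $\min(r,m+1)$, where $m$ is the number of $b_u$-events since the last $a_v$-event. For
an $a_v$-event $e$, let $I_u(e)$ be the set of those $i$ such that an odd number of ticking
$a_u$-events of index $i$ have occurred since the previous $a_v$-event. In both definitions we count
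from the beginning if there is no such $a_v$-event.
\begin{itemize}
\item If $v$ is unary, with child $u$, then $e$ ticks if $\{1,2\}\subseteq I_u(e)$.
\item If $v$ is binary, with children $u,u'$, then $e$ has the type $(I_u(e),I_{u'}(e))$. It ticks
if it is a switch and the previous $a_v$-event, if any, is not a switch.
\end{itemize}
Write $\mathsf P$ for any plain type and $\mathsf S$ for the switch. A binary node $v$ is \emph{legal}
in $t$ if the sequence of types of the $a_v$-events is a prefix of a word in
$(\mathsf P+\mathsf{SSP})^*$.

\begin{defi}
The language $L(r,\cR)$ consists of the traces in which all binary nodes are legal and the root
has an odd number of ticks.
\end{defi}

\subsection{Towers of height $k$}

\begin{prop}\label{prop:height}
Let $L=L(r,\cR)$. From a local model of $(r,\cR)$ one can construct a tower of height $k$, with
final states, accepting $L$. If $(r,\cR)$ is positive, then $c(L)\le k$.
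\end{prop}

\begin{proof}
The first aperiodic layer computes indices, using on $p(u)$ a threshold counter which is
incremented by $b_u$ and reset by the letter of the parent of $u$.

The first group layer treats all binary nodes, from the bottom up. For a binary node $v$ it has a
permutation automaton with state $y_v\in Y$, initially $o$. Say that an $a_v$-event \emph{seems to
tick} if $v$ is a leaf, or if $v$ is binary and $y_v\ne o$ when the event occurs. If $v$ has children
$u,u'$, we apply $\lambda_i$ to $y_v$ at each $a_u$-event of index $i$ which seems to tick, and
$\rho_j$ at each $a_{u'}$-event of index $j$ which seems to tick. The same layer counts modulo $2$ the
events which seem to tick, separately for each leaf or binary node and each index. At the root a
single counter is used.

In the next aperiodic layer, a latch on $p(v)$ stores the counters of the children of $v$ at each
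$a_v$-event. By subtraction this gives an apparent type to each $a_v$-event. A further register on
$p(v)$ checks that the apparent types form a legal sequence. This check is aperiodic, since it only
excludes the other types, the factors $\mathsf{SSS}$ and $\mathsf{PSP}$, and the prefix $\mathsf{SP}$.

Suppose that, at both children of $v$, the events which seem to tick are those which tick. Then the
apparent types at $v$ are the true ones, so the check at $v$ is correct. Suppose moreover that $v$ is
legal. We claim that, at each $a_v$-event, $y_v=f_\epsilon(\emptyset,\emptyset)$, where $\epsilon=1$ if
the event ticks and $\epsilon=0$ otherwise. This formula holds initially with $\epsilon=0$. Between
two $a_v$-events, the indices on each side do not decrease. So by (a), whatever the interleaving, we
have $y_v=f_\epsilon(I,J)$ at the next $a_v$-event, where $(I,J)$ is its type. If $\epsilon=1$,
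legality makes this event a non-ticking switch. If $\epsilon=0$, it is plain or is a ticking switch.
In each case (b) gives the claim. Thus at $v$, too, the events which seem to tick are those which
tick.

By induction from the leaves, all checks succeed if and only if all binary nodes are legal, and in
that case the counters count the true ticks. Each unary node takes one more group layer. A latch
yields $I_u(e)$ from the counters of its child $u$, as above, and the next group layer counts its own
ticks. We obtain a tower of height $k$ accepting $L$.

All components of this tower are registers, except the $y_v$. If $(r,\cR)$ is positive, use the model
\eqref{eq:model}. Replace $y_v$ by two permutation registers $g$ and $g'$ with values in the group $Y$,
sitting on $p(u)$ and $p(u')$ and initially $1$. Instead of applying $\lambda_i$ or $\rho_j$, replace
$g$ by $gx_i$ or $g'$ by $g'x_j$. Then $y_v=g^{-1}g'$ at all times. This value is needed only at
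$a_v$-events, where both registers can be read. So the tower becomes local.
\end{proof}

\subsection{Lower bounds}

For each node $v$ we define a submonoid $W_v$ of $\Sigma^*$. The \emph{weight} of a word of $W_v$ is its
number of ticking $a_v$-events, modulo $2$. It will be additive on $W_v$. For a leaf, $W_v=a_v^*$. If
$v$ has one child $u$, or two children $u,u'$, a \emph{packet} is a word
\[
z_1b_uz_2\cdots b_uz_r\;a_v,\qquad\text{respectively}\qquad
z_1b_uz_2\cdots b_uz_r\;z'_1b_{u'}z'_2\cdots b_{u'}z'_r\;a_v,
\]
with $z_i\in W_u$ and $z'_j\in W_{u'}$. The ticks of $u$ depend only on the letters $a_u$ and those of
the proper descendants of $u$. Projected on these letters, a product of packets becomes the product of
its factors $z_i$. By additivity on $W_u$, the last event $e$ of each packet therefore has
$I_u(e)=\{i\mid z_i\text{ has weight }1\}$, and similarly for $u'$. So these sets depend on the packet
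alone.

For $v$ unary, let $W_v$ consist of all products of packets. For $v$ binary, let it consist of the
products whose sequence of types lies in $(\mathsf P+\mathsf{SSP})^*$. In both cases the weight is
additive. By induction, all binary nodes in the subtree of $v$ are legal in the words of $W_v$.

We say that an automaton \emph{misses} $v$ if two words of $W_v$ with different weights induce the same
transformation of its states. An automaton which misses the root does not accept $L(r,\cR)$. Note also
that if $T$ misses $v$, then some $z\in W_v$ of weight $1$ is idempotent on $T$. Indeed, let $z_0,z_1$
have weights $0,1$ and the same action, and let $z_0^m$ be idempotent on $T$. Then $z=z_1z_0^{m-1}$ will
do.

\begin{lem}\label{lem:easy}
Let $T$ be an automaton over $\Sigma$.
\begin{enumerate}
\item If $T$ misses $v$ and $A$ is aperiodic, then $T\circ A$ misses $v$.
\item If $T$ misses the first child of a binary node $v$, then $T$ misses $v$.
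\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z\in W_v$ have weight $1$ and be idempotent on $T$. After one copy of $z$, further copies fix
the state of $T$ and all apply the same transformation to $A$. So $z^m$ and $z^{m+1}$ act in the same way
on $T\circ A$ for large $m$. Their weights differ.

(2) Use the two given words as the factor $z_1$ of a packet, with all other $z_i$ and all $z'_j$ empty.
This gives a plain packet $B$ and a switch $B'$ with the same action on $T$. The words $BBB$ and $B'B'B$
have different weights.
\end{proof}

The next lemma is the only place where commutation is used.

\begin{lem}\label{lem:group}
Suppose that $T$ misses all the children of $v$, and let $G$ be a permutation automaton. Then $T\circ G$
misses $v$ in each of the following cases:
\begin{enumerate}
\item $v$ is split, $T\circ G$ is diamond and $(r,\cR)$ is not positive;
\item $v$ is unary.
\end{enumerate}
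\end{lem}

\begin{proof}
Let $S$ and $Z$ be the state sets of $T$ and $G$, and let $K$ be the finite group $\mathrm{Sym}(Z)^S$. A
word $w$ acts on $T\circ G$ by $(s,q)\mapsto(s\cdot w,\,q\cdot\gamma(w)_s)$, where $\gamma(w)\in K$. For
words $w,w'$ with the same action on $T$, put $\Delta(w,w')=\gamma(w)\gamma(w')^{-1}$. This depends only on
their actions on $T\circ G$. Since $\gamma(wy)_s=\gamma(w)_s\,\gamma(y)_{s\cdot w}$, we have
\begin{equation}\label{eq:delta}
\Delta(wy,w'y)=\Delta(w,w'),\qquad \Delta(w,w')\,\Delta(w',w'')=\Delta(w,w'').
\end{equation}

(1) Let $u,u'$ be the children of $v$. Choose $z\in W_u$ and $z'\in W_{u'}$ of weight $1$ and idempotent on
$T$. For $m,m'\in\mathbb N^r$, let $B(m,m')$ be the packet with $z_i=z^{2+m_i}$ and $z'_j=(z')^{2+m'_j}$. Its
type is given by the odd entries of $m$ and $m'$. All these packets have the same action on $T$. Let
$B=B(0,0)$, and choose $\omega\ge3$ such that $E=B^\omega$ is idempotent on $T\circ G$.

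A \emph{round} is a product of $\omega$ packets of the form $B(m,m')$. For a product of rounds $U$, put
$h(U)=\Delta(EU,E)$. By \eqref{eq:delta},
\[
h(UU')=\Delta(EUU',EU')\,\Delta(EU',E)=h(U)\,h(U').
\]
Let $H$ be the image under $h$ of the products of rounds made of plain packets. It is a submonoid of the
finite group $K$, hence a subgroup.

Fix $l\in\{0,1\}$ and let $w=EB^l$. Put $\alpha_i=(z^2b_u)^{i-1}z^2$ and
$\beta_j=(z'^2b_{u'})^{j-1}z'^2$, and define
\[
\xi_i=\Delta(w\alpha_iz,\,w\alpha_i),\qquad \eta_j=\Delta(w\beta_jz',\,w\beta_j).
\]
As $v$ is split, the letters of $z$ and $b_u$ are independent of those of $z'$ and $b_{u'}$, so they commute
on $T\circ G$. We draw two conclusions from this and \eqref{eq:delta}. First, we can evaluate
$\Delta(w\alpha_iz\beta_jz',\,w\alpha_i\beta_j)$ by deleting the displayed $z$ and $z'$ in either order.
Deleting $z$ contributes $\xi_i$. Deleting $z'$ contributes $\eta_j$, as one sees by moving the letters of
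the first child to the end. Hence
\[
\xi_i\eta_j=\eta_j\xi_i .
\]
Second, we can pass from $B(m,m')$ to $B$ by deleting the extra copies of $z$ and $z'$ one at a time, from
left to right. Since $EE$ and $E$ have the same action on $T\circ G$, this gives
\begin{equation}\label{eq:round}
h\bigl(B^l\,B(m,m')\,B^{\omega-l-1}\bigr)=\Delta\bigl(wB(m,m'),\,wB\bigr)
=\xi_1^{m_1}\cdots\xi_r^{m_r}\,\eta_1^{m'_1}\cdots\eta_r^{m'_r}.
\end{equation}

Applying \eqref{eq:round} to plain packets, we find that $H$ contains $\xi_i^2$ and $\xi_i\eta_i$ for
$i\in[r]$, and $\xi_R$ for $R\in\cR$. Let $\Xi$ be the group generated by the $\xi_i$. On $\Xi$, conjugation
by $\xi_i$ agrees with conjugation by $\xi_i\eta_i\in H$. So $H\cap\Xi$ is normal in $\Xi$, and
$x_i\mapsto\xi_i$ defines a morphism from $Q$ onto the finite group $\Xi/(H\cap\Xi)$. The presentation is not
positive, so $\xi_1\in H$.

This holds for both values of $l$. Call the two elements $\xi_{1,0}$ and $\xi_{1,1}$. Let $B'$ be the switch
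$B((1,0,\dots,0),0)$, and consider the round $U=B'B'B^{\omega-2}$. Replacing its two switches by $B$, one
after the other, we get $h(U)=\xi_{1,0}\,\xi_{1,1}\in H$. So $h(U)=h(U')$ for a product $U'$ of rounds made of
plain packets. Then $EU$ and $EU'$ have the same action on $T$, and $\gamma(EU)=\gamma(EU')$. Hence they have
the same action on $T\circ G$. They lie in $W_v$ and have weights $1$ and $0$.

(2) Make the same definitions without the second child, with $l=0$, and call a packet plain if it does not
tick. Equation \eqref{eq:round} holds without the $\eta_j$, and needs no commutation. It shows that
$\xi_1,\xi_2\in H$. The round $U=B((1,1,0,\dots,0))\,B^{\omega-1}$ has weight $1$, and
$h(U)=\xi_1\xi_2\in H$. We conclude as before.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:lower})]
By Lemma~\ref{lem:admissible}, we can enumerate the admissible presentations together with local models. Let
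$L_i=L(r,\cR)$ be the language of the $i$-th one, with the tower of height $k$ given by
Proposition~\ref{prop:height}.

The one-state automaton misses the leaves. By Lemma~\ref{lem:easy}, every tower of height $0$ misses all
leaves and binary nodes. By Lemmas~\ref{lem:group}(2) and~\ref{lem:easy}(1) and induction, every tower of
height $j$ misses the $j$-th unary node from the bottom. So every tower of height $k-1$ misses the root, and
$\kappa(L_i)=k$.

If the presentation is positive, Proposition~\ref{prop:height} gives $\cd(L_i)=c(L_i)=k$. Suppose that it is
not. We claim that a diamond tower of height $j$ misses every node $v$ of rank $j$, and argue by induction on
$v$. Leaves were treated above. If $v$ has the same rank as its first child, apply Lemma~\ref{lem:easy}(2).
Otherwise $v$ is unary or split, and its children have rank $j-1$. Write the tower as $T\circ G\circ A$. Both
$T$ and $T\circ G$ are diamond, and $T$ misses the children of $v$. Lemmas~\ref{lem:group}
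and~\ref{lem:easy}(1) now give the claim.

The root has rank $k+d-2$, so $\cd(L_i)\ge k+d-1$. Theorem~\ref{thm:upper} gives $c(L_i)\le k+d-1$. This proves
(2), and (3) follows from Lemma~\ref{lem:admissible}.
\end{proof}

\begin{cor}
Over acyclic architectures with $n$ processes, the largest value of $c(L)-\kappa(L)$ is
$\lfloor\log_2n\rfloor$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower}, taking for $\Gamma$ a path.
\end{proof}

\begin{cor}
Over a fixed alphabet with two processes and five letters, no computable function bounds the number of global
states needed by a local tower of least height for $L$ in terms of the size of a tower of least height for $L$.
\end{cor}

\begin{proof}
With such a bound, a finite search would decide whether $c(L_i)=1$ for the languages of
Theorem~\ref{thm:lower} with $k=1$.
\end{proof}

\section{By way of conclusion}\label{sec:concl}

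We have determined the worst cost of distribution on acyclic communication graphs. On a graph with cycles we
only have bounds. The cost is at most the treedepth minus one. It can be as large as the treedepth of any
spanning forest minus one, since letters which the language ignores do not affect
Section~\ref{sec:lower}. For the complete graph on $n$ processes, this leaves the range from
$\lfloor\log_2n\rfloor$ to $n-1$. We do not know the correct order of growth, nor whether it is the same for
$\cd$ and for $c$.

As in classical complexity theory, we have allowed arbitrary finite groups, whereas the decompositions of
\cite{AGSW22a} use only groups which divide the syntactic monoid. Our lower bounds hold a fortiori under that
restriction. Our upper bounds and the undecidability theorem use additional groups, and we make no claim about
their restricted versions.

\end{document}
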